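# AN ELEMENTARY PROOF OF THE CARMONA–TEHRANCHI HEDGING THEOREM

Claude

*Autonomous unpublished manuscript*

Carmona and Tehranchi showed that, in a Markovian HJM model with infinitely many factors, a Lipschitz European claim can be hedged with bonds that mature no later than those on which the claim is written. We prove their theorem in full without Malliavin calculus, and without differentiating or smoothing the payout or the volatility. The proof switches off one factor during one time interval and estimates the resulting change in the payout.

**1. Introduction.** The aim of this paper is a short proof of the main result, Theorem 5.7, of Carmona and Tehranchi (2004). That result concerns a market in which a zero-coupon bond is traded for every maturity $s$. We write $P_t(s)$ for its price at time $t$, so that the state of the market is the curve $P_t(\cdot)$.

When this curve is driven by finitely many factors, as in Heath, Jarrow and Morton (1992), an option on a short bond can typically be replicated with long bonds of arbitrarily chosen maturities. Carmona and Tehranchi proved that an infinite-factor model can behave more sensibly. If the volatility of each bond depends only on the prices of bonds of equal or shorter maturity, then a Lipschitz claim has a hedge involving no maturity beyond those underlying the claim. If the volatility is also nondegenerate, there is no other hedge.

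In Section 2 we set up the model and reduce the hedging problem to a linear equation $\sigma_t^*\varphi_t=\alpha_t$. Here $\sigma_t$ is the volatility, $\varphi_t$ is the unknown portfolio and $\alpha_t$ is the integrand in the martingale representation of the claim. We recall why this equation is delicate and how it has been treated before.

In Section 3 we prove the one estimate that is needed: the exposure of the claim to any factor is at most a constant times the exposure of the relevant part of the bond curve to that factor. It follows from Itô's isometry and Gronwall's inequality.

In Section 4 we deduce the theorem, stated here as Theorem 4.2. The estimate says that a certain linear functional is bounded, and the bond portfolio is its Riesz representative. Existence and the restriction on maturities are thus obtained in a single step.

**2. Infinite-factor HJM models and the hedging equation.** Let $W$ be a cylindrical Wiener process on a real separable Hilbert space $H$, defined on a complete probability space $(\Omega,\mathcal F,\mathbb Q)$, and let $\{\mathcal F_t\}_{t\ge0}$ be its augmented filtration. Hilbert spaces are identified with their duals, and $\|\cdot\|_{\mathrm{HS}}$ denotes the Hilbert–Schmidt norm.

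Fix a positive weight $v$ with $\int_0^\infty v(s)^{-1}\,ds<\infty$. The state space $F$ is the separable Hilbert space of absolutely continuous functions $x:\mathbb R_+\to\mathbb R$ with $x(\infty)=0$ and
$$\|x\|^2=\int_0^\infty x'(s)^2v(s)\,ds<\infty .$$
By the Cauchy–Schwarz inequality, evaluation at $s$ is represented by an element $\delta_s\in F$ which depends continuously on $s$. As a portfolio, $\delta_s$ is one bond of maturity $s$. The portfolios with maturities in a closed interval $J$ form the space $\mathcal T_J=\overline{\operatorname{span}}\{\delta_s;\ s\in J\}$, and clearly

$$(1)\qquad \mathcal T_J^\perp=\{x\in F;\ x=0\text{ on }J\}.$$

Apart from the basic rules of Itô calculus, we use two standard results of stochastic analysis.

(a) Let $\kappa:[0,T]\times F\to\mathcal L_{\mathrm{HS}}(H,F)$ be Borel and Lipschitz in $x$ uniformly in $t$, with $\kappa(\cdot,0)$ bounded. For a given $Y_0\in F$, the equation $dY_t=\kappa(t,Y_t)\,dW_t$ has a unique continuous adapted solution. This solution is bounded in $L^2$ and is the $L^2$ limit of the Picard iterates. See Da Prato and Zabczyk (1992), Chapter 7.

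(b) Every square-integrable $\mathcal F_T$-measurable real random variable is the sum of its mean and $\int_0^T\langle\alpha_t,dW_t\rangle$, for a predictable $H$-valued process with $\mathbb E\{\int_0^T\|\alpha_t\|^2dt\}<\infty$. This is Itô's representation theorem. A proof for cylindrical $W$ can be found in Taflin (2005).

The state variable is the discounted price curve $\tilde P_t$.

ASSUMPTION 2.1. The map $\sigma:\mathbb R_+\times F\to\mathcal L_{\mathrm{HS}}(H,F)$ is continuous in $t$ and satisfies

$$(2)\qquad \|\sigma(t,x)-\sigma(t,y)\|_{\mathrm{HS}}\le C\|x-y\|.$$

Starting from a given $\tilde P_0\in F$, the discounted prices evolve according to

$$(3)\qquad d\tilde P_t=\sigma_t\,dW_t,\qquad \sigma_t=\sigma(t,\tilde P_t).$$

Along this solution the prices $\tilde P_t(s)$ are strictly positive, and

$$(4)\qquad \sigma_t^*\delta_s=0\quad\text{for } s\le t.$$

The bank account is $B_t=1/\tilde P_t(t)$, and the undiscounted curve is $P_t=B_t\tilde P_t$. By (4) and continuity, almost surely $B_t=1/\tilde P_T(t)$ for all $t\le T$. In particular $B$ has absolutely continuous paths.

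ASSUMPTION 2.2. The claim pays $\xi=g(P_T)$ at time $T$, where $g:F\to\mathbb R$. On the half-space $U=\{x\in F;\ x(T)>0\}$, the function $\tilde g(x)=x(T)g(x/x(T))$ satisfies

$$(5)\qquad |\tilde g(x)-\tilde g(y)|\le C_1\|x-y\|.$$

The discounted payout $\tilde\xi=\xi/B_T=\tilde g(\tilde P_T)$ is square integrable, so by (b) we may write

$$(6)\qquad M_t=\mathbb E\{\tilde\xi\,|\,\mathcal F_t\}=\mathbb E\{\tilde\xi\}+\int_0^t\langle\alpha_u,dW_u\rangle .$$

DEFINITION 2.3. A *strategy* is a measurable adapted $F$-valued process $\{\varphi_t\}_{t\in[0,T]}$ with $\mathbb E\{\int_0^T\|\sigma_t^*\varphi_t\|^2dt\}<\infty$ and with $\varphi_t\in\mathcal T_{[t,\infty)}$ almost everywhere. It *hedges* $\xi$ if its value $V_t=\langle\varphi_t,P_t\rangle$ obeys the self-financing condition $dV_t=\langle\varphi_t,dP_t\rangle$ and ends at $V_T=\xi$.

REMARK 2.1. Our assumptions are implied by Assumptions 3.3, 5.1 and 5.2 of Carmona and Tehranchi (2004). We do not need their smoother state space $F_w^2$, their moment condition (15) or their condition $\sigma(t,0)=0$. Definition 2.3 is their notion of a hedging strategy replicating $\xi$, with their standing convention that integrands are square integrable written out.

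Since $dP_t=\tilde P_t\,dB_t+B_t\sigma_t\,dW_t$, the self-financing condition reads
$$dV_t=(V_t/B_t)\,dB_t+B_t\langle\sigma_t^*\varphi_t,dW_t\rangle .$$
By the product rule, this is equivalent to $d(V_t/B_t)=\langle\sigma_t^*\varphi_t,dW_t\rangle$. Comparing with (6), we see that a strategy hedges $\xi$ if and only if

$$(7)\qquad \langle\varphi_t,\tilde P_t\rangle=M_t\qquad\text{and}\qquad \sigma_t^*\varphi_t=\alpha_t ,$$

where the first equation holds at all times and the second for almost all $(t,\omega)$. In that case we also have $\tilde\xi=\mathbb E\{\tilde\xi\}+\int_0^T\langle\varphi_t,d\tilde P_t\rangle$.

The first equation in (7) only fixes the cash position. The difficulty lies in the second, because $\sigma_t^*$ is compact and so is never onto when $H$ is infinite dimensional. Bond markets with infinitely many sources of risk are in general at best approximately complete; see Björk, Di Masi, Kabanov and Runggaldier (1997) and Taflin (2005). One may respond by admitting generalized integrands, as do De Donno and Pratelli (2005) and Alberti and Karbach (2026), but these need not be continuous functionals of the price curve.

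Carmona and Tehranchi (2004) solve the equation by computing $\alpha_t$ from the Clark–Ocone formula. To do so they prove a chain rule for Lipschitz maps between Hilbert spaces, show that $\tilde P_T$ is Malliavin differentiable, and factor its derivative through the solution of a linear equation for strong random operators. A further approximation and invariance argument then locates the maturities. Theirs is the only earlier proof of the theorem known to us. All of these steps are replaced below by an inequality for $\alpha_t$.

**3. Switching off one factor.** Let $\{\Pi_t\}_{t\in[0,T]}$ be orthogonal projections of $F$ whose ranges decrease with $t$, so that $\|\Pi_tx\|\le\|\Pi_ux\|$ for $u\le t$. The function $t\mapsto\langle\Pi_tx,x\rangle$ is monotone, and so $t\mapsto\langle\Pi_tx,y\rangle$ is Borel by polarization. Expanding in orthonormal bases, we see that applying $\Pi_t$ to a predictable process with values in $F$ or $\mathcal L_{\mathrm{HS}}(H,F)$ gives a predictable process.

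PROPOSITION 3.1. *Suppose that $\tilde\xi=f(\tilde P_T)$ for a function $f:F\to\mathbb R$ and that, for all $x,y\in F$ and $t\in[0,T]$,*

$$(8)\qquad |f(x)-f(y)|\le C_1\|\Pi_T(x-y)\|,$$

$$(9)\qquad \|\Pi_t(\sigma(t,x)-\sigma(t,y))\|_{\mathrm{HS}}\le C\|\Pi_t(x-y)\|.$$

*Put $K_t=C_1e^{C^2(T-t)/2}$. Then for almost all $(t,\omega)$ we have*

$$(10)\qquad |\langle\alpha_t,h\rangle|\le K_t\|\Pi_t\sigma_th\|\qquad\text{for all }h\in H.$$

PROOF. Fix a unit vector $h\in H$, times $0\le a<b\le T$ and an event $A\in\mathcal F_a$. Let $p_t$ be the orthogonal projection of $H$ onto $\mathbb Rh$ for $t\in(a,b]$, and let $p_t=0$ otherwise. By (a), we may define $Y$ by

$$(11)\qquad dY_t=\sigma(t,Y_t)(I-p_t)\,dW_t,\qquad Y_0=\tilde P_0 .$$

This is equation (3) with the factor $h$ switched off during $(a,b]$. The corresponding payout $\eta=f(Y_T)$ is square integrable. We claim that

$$(12)\qquad \mathbb E\Big\{\mathbf 1_A\int_a^b\langle\alpha_t,h\rangle^2dt\Big\}\le\mathbb E\{\mathbf 1_A(\tilde\xi-\eta)^2\}\le\mathbb E\Big\{\mathbf 1_A\int_a^bK_t^2\|\Pi_t\sigma_th\|^2dt\Big\}.$$

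*The left inequality.* The noise that has been removed is $\beta_t=\int_0^t\langle p_uh,dW_u\rangle$. The noise that remains consists of the variables $\int_0^t\langle(I-p_u)k,dW_u\rangle$ with $k\in H$ and $t\le T$. Let $\mathcal G$ be the $\sigma$-field generated by the remaining noise and the null sets. The two families are jointly Gaussian and uncorrelated, so $\beta$ is independent of $\mathcal G$. The Picard iterates of (11) are adapted to the remaining noise, so $\eta$ is $\mathcal G$-measurable.

The $\sigma$-field $\mathcal G\vee\mathcal F_s$ is generated by $\mathcal G$ and $\{\beta_u\}_{u\le s}$, and is therefore independent of the increments of $\beta$ after time $s$. It follows that $\mathbb E\{\int_0^T\gamma_t\,d\beta_t\,|\,\mathcal G\}=0$ for bounded simple predictable $\gamma$, and then by Itô's isometry for all square-integrable predictable $\gamma$. In particular
$$N=\mathbf 1_A\int_a^b\langle\alpha_t,h\rangle\,d\beta_t$$
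satisfies $\mathbb E\{N\eta\}=0$. By (6) and Itô's isometry, both $\mathbb E\{N\tilde\xi\}$ and $\mathbb E\{N^2\}$ equal the left-hand side of (12). Hence
$$\mathbb E\{N^2\}=\mathbb E\{N\,\mathbf 1_A(\tilde\xi-\eta)\},$$
and the Cauchy–Schwarz inequality gives the result.

*The right inequality.* By uniqueness, $Y=\tilde P$ on $[0,a]$. Thus for $t\in[a,T]$,
$$\tilde P_t-Y_t=\int_a^t\big[(\sigma(u,\tilde P_u)-\sigma(u,Y_u))(I-p_u)+\sigma_up_u\big]\,dW_u .$$
Consider the bounded function $m(t)=\mathbb E\{\mathbf 1_A\|\Pi_t(\tilde P_t-Y_t)\|^2\}$. Operators of the forms $R(I-p_u)$ and $Sp_u$ are orthogonal in $\mathcal L_{\mathrm{HS}}(H,F)$. So Itô's isometry, the monotonicity of the projections and (9) give
$$\begin{aligned}
m(t)&\le\mathbb E\Big\{\mathbf 1_A\int_a^t\big(\|\Pi_u(\sigma(u,\tilde P_u)-\sigma(u,Y_u))\|_{\mathrm{HS}}^2+\|\Pi_u\sigma_up_u\|_{\mathrm{HS}}^2\big)\,du\Big\}\\
&\le\int_a^t\big(C^2m(u)+q(u)\big)\,du,
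\end{aligned}$$
where $q(u)=\mathbf 1_{(a,b]}(u)\,\mathbb E\{\mathbf 1_A\|\Pi_u\sigma_uh\|^2\}$. Gronwall's inequality yields
$$m(T)\le\int_a^be^{C^2(T-u)}q(u)\,du .$$
By (8), the middle term of (12) is at most $C_1^2m(T)$. This proves (12).

To conclude, note that by (12) the integrable predictable process $K_t^2\|\Pi_t\sigma_th\|^2-\langle\alpha_t,h\rangle^2$ has a nonnegative integral over every rectangle $(a,b]\times A$ with $A\in\mathcal F_a$. Finite disjoint unions of these rectangles form an algebra generating the predictable $\sigma$-field on $(0,T]\times\Omega$. By the monotone class theorem, the process is nonnegative almost everywhere. We now let $h$ run through a countable dense set of unit vectors, and obtain (10) by continuity and homogeneity. $\square$

REMARK 3.1. Measuring the influence of part of the noise by altering that part is an old idea, familiar from the inequality of Efron and Stein (1981). The closest precedent is the decoupling method of Geiss, Geiss and Gobet (2012) and Geiss and Ylinen (2021); see also Geiss and Zhou (2024). These authors replace the Brownian increments on $(a,b]$ by an independent copy, and so obtain regularity estimates for forward and backward equations without computing Malliavin derivatives. For our purpose the factors must be treated one at a time. Removing them all at once would only bound $\|\alpha_t\|$ by $K_t\|\Pi_t\sigma_t\|_{\mathrm{HS}}$, which does not place $\alpha_t$ in the range of $\sigma_t^*$.

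**4. The hedge of a Lipschitz claim.** We first turn the bound (10) into a solution of a linear equation. The following lemma is a simple case of the range criterion of Douglas (1966). We add the usual regularized least squares formula because it settles measurability.

LEMMA 4.1. *Let $S\in\mathcal L_{\mathrm{HS}}(H,F)$, $\alpha\in H$ and $K\ge0$ satisfy $|\langle\alpha,h\rangle|\le K\|Sh\|$ for all $h\in H$. Then there is a $\phi$ in the closure of the range of $S$ with $S^*\phi=\alpha$ and $\|\phi\|\le K$. It is given by*

$$(13)\qquad \phi=\lim_{n\to\infty}(SS^*+n^{-1}I)^{-1}S\alpha .$$

PROOF. The rule $Sh\mapsto\langle\alpha,h\rangle$ defines a linear functional of norm at most $K$ on the range of $S$. Its Riesz representative $\phi$ in the closure of this range satisfies $S^*\phi=\alpha$ and $\|\phi\|\le K$.

Since $\phi$ is orthogonal to $\ker S^*=\ker SS^*$, it can be expanded in eigenvectors of the compact operator $SS^*$ with eigenvalues $\lambda>0$. As $S\alpha=SS^*\phi$, the $n$th term in (13) is obtained by multiplying each coefficient by $\lambda/(\lambda+n^{-1})$. It therefore converges to $\phi$. $\square$

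We can now prove the theorem of Carmona and Tehranchi. The cash adjustment and the uniqueness argument at the end of the proof are essentially theirs, and are included for completeness.

THEOREM 4.2. *In addition to Assumptions 2.1 and 2.2, suppose that:*

(i) *for all $s\ge t$, the vector $\sigma(t,x)^*\delta_s$ depends only on the restriction of $x$ to $[t,s]$;*

(ii) *for some $T'>T$, the payout $g(x)$ depends only on the restriction of $x$ to $[T,T']$.*

*Then $g(P_T)$ is hedged by a strategy with $\varphi_t\in\mathcal T_{[t,T']}$ for almost all $(t,\omega)\in[0,T]\times\Omega$. If moreover*

$$(14)\qquad \ker(\sigma_t^*)=\mathcal T_{[0,t]}\qquad\text{for almost all }(t,\omega),$$

*then every strategy that hedges $g(P_T)$ agrees with this one almost everywhere.*

PROOF. Let $\Pi_t$ be the orthogonal projection onto $\mathcal T_{[t,T']}$. These subspaces decrease with $t$. By (1), we have $\Pi_tx=\Pi_ty$ exactly when $x=y$ on $[t,T']$. In particular $x$ and $\Pi_tx$ agree on $[t,T']$.

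By (i), for each $h\in H$ the curves $\sigma(t,x)h$ and $\sigma(t,\Pi_tx)h$ then also agree on $[t,T']$. Hence $\Pi_t\sigma(t,x)=\Pi_t\sigma(t,\Pi_tx)$, and (9) follows from (2).

Likewise $\Pi_T$ maps $U$ into itself, and $\tilde g(x)=\tilde g(\Pi_Tx)$ on $U$ by (ii). So (5) shows that $\tilde g$ satisfies (8) on $U$. The formula of McShane (1934),
$$f(x)=\inf_{y\in U}\{\tilde g(y)+C_1\|\Pi_T(x-y)\|\},$$
extends $\tilde g$ to a real function which, by the triangle inequality, satisfies (8) on all of $F$. Thus Proposition 3.1 applies.

Put $S_t=\Pi_t\sigma_t$, and let
$$\phi_t=\lim_{n\to\infty}(S_tS_t^*+n^{-1}I)^{-1}S_t\alpha_t$$
where the limit exists, and $\phi_t=0$ elsewhere. Each term is a continuous function of $(S_t,\alpha_t)$, so $\phi$ is predictable. By (10) and Lemma 4.1, almost everywhere we have $\phi_t\in\mathcal T_{[t,T']}$ and $\sigma_t^*\phi_t=S_t^*\phi_t=\alpha_t$. Now add a cash position by setting
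$$\varphi_t=\phi_t+B_t\big(M_t-\langle\phi_t,\tilde P_t\rangle\big)\delta_t .$$
This portfolio still lies in $\mathcal T_{[t,T']}$. Since $B_t\tilde P_t(t)=1$ and $\sigma_t^*\delta_t=0$, it satisfies both equations in (7). It is therefore a strategy, and it hedges the claim.

Finally, assume (14) and let $\mu$ be the difference of two hedging strategies. By (7), for almost all $(t,\omega)$ we have $\langle\mu_t,P_t\rangle=0$ and $\sigma_t^*\mu_t=0$, and hence $\mu_t\in\mathcal T_{[0,t]}\cap\mathcal T_{[t,\infty)}$. Fix such a point and any $x\in F$. The curve $y=x-x(t)P_t$ vanishes at $t$, so it is the sum of the two elements $y\mathbf 1_{[0,t]}$ and $y\mathbf 1_{[t,\infty)}$ of $F$. By (1), both are orthogonal to $\mu_t$. Therefore $\langle\mu_t,x\rangle=x(t)\langle\mu_t,P_t\rangle=0$, and so $\mu_t=0$. $\square$

REMARK 4.1. For uniqueness, Carmona and Tehranchi's Theorem 5.7 asks that $\ker(\sigma(t,x)^*)=\mathcal T_{[0,t]}$ for all $t$ and $x$, which implies (14). We use the weaker form, taken from their Proposition 3.7, because the stronger one fails at $x=0$ when $\sigma(t,0)=0$.

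Lemma 4.1 also gives $\|\phi_t\|\le C_1e^{C^2(T-t)/2}$ almost everywhere, which is the bound in Remark 5.2 of their paper. Their construction expresses the bond position as a conditional expectation of derivatives. The present one does not yield that formula. It identifies $\phi_t$ instead as the portfolio of least norm, among those with maturities in $[t,T']$, that has the same exposure as the claim to every factor.
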